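\documentclass[11pt,letterpaper,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\a}{\alpha}
\newcommand{\e}{\varepsilon}
\newcommand{\om}{\omega}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\one}{\mathbf{1}}

\title[Preimages of the $k$-skip map]{Preimages of the $k$-skip map of the box-ball system, and a short derivation of its distribution under invariant measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The $k$-skip map of the box-ball system shortens every soliton by $k$. Suda determined the distribution of the $k$-skipped configuration under the invariant measures of Ferrari and Gabrielli. We give a short, self-contained proof of this theorem. We first show that the preimage of an excursion under the $k$-skip map is a product of sets of excursions of bounded height, and that the soliton weights factorize over this product. The theorem then follows by computing the mean length of one block. The proof needs no counting formula, no slot decomposition and no difference equation. The case $k=1$ of the same decomposition identifies the skip map with the 10-elimination.
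\end{abstract}

\maketitle

\section{Introduction}

Takahashi and Satsuma \cite{TS} introduced the box-ball system (BBS) as a cellular automaton with solitons. A configuration is a sequence $\eta$ of $0$s (empty boxes) and $1$s (balls), and it is updated by a carrier which travels from left to right. In the version of \cite{TM} the carrier has capacity $k$, and its load $W_k$ changes as follows:
\begin{itemize}
\item at a $1$, the load goes up by one, unless it already equals $k$;
\item at a $0$, the load goes down by one, unless it already equals $0$.
\end{itemize}
The \emph{$k$-skip map} $\Psi_k$ keeps only the sites at which the load does not change. It erases the solitons of size at most $k$ and shortens the others by $k$. Suda \cite{S} defined this map through the seat number configuration of \cite{MSSS}, and it is a basic tool in the study of tagged solitons in \cite{OSS}.

Ferrari and Gabrielli \cite{FG} constructed invariant measures $\mu_\a$ of the BBS in which each $j$-soliton has weight $\a_j$. The main probabilistic result of \cite{S}, Theorem 5.10 there, gives the law of $\Psi_k(\eta)$ under $\mu_\a$. Its proof rests on a site-by-site induction for the seat numbers, the fermionic formula \cite{KTT}, the slot bijection of \cite{FNRW}, and the independence of the slot components \cite{FG}. These yield a coupled recursion for two families of integrals, whose coefficients are then identified through second-order difference equations. The aim of this paper is to prove the theorem without any of these ingredients.

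\subsection{Main results and organization}

Cut a configuration just before each site kept by $\Psi_k$. Within each of the resulting blocks, the load $W_k$ follows a path in the strip $[0,k]$. If two successive kept letters are equal, the path returns to the side from which it started, so it is an excursion of height at most $k$. If they differ, the path crosses the strip, and its first passage times cut it into $k$ excursions of heights at most $1,\dots,k$. The soliton counts are additive over these small excursions. This is Proposition \ref{prop:fibre}, which we prove in Section \ref{sec:seat}.

In Section \ref{sec:10} we read off from the case $k=1$ that the skip map is the 10-elimination of \cite{MIT}, which is \cite[Theorem 3.2]{S}.

Section \ref{sec:dis} contains the main result, Theorem \ref{thm:main}, and depends only on Section \ref{sec:seat}. Given the $k$-skipped configuration, the small excursions are independent. Hence the mean length of a block takes only two values, one for each kind of block. The formula of \cite{S} expresses the fact that the block containing the origin is chosen in proportion to its length. We prove it for all the parameters allowed in \cite{S}, and we obtain one of its coefficients as a sum of positive terms in place of a quotient.

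Several ideas are taken from earlier work. Building a configuration by inserting small solitons into larger ones is the method of \cite{FNRW,FG}. For $k=1$ our decomposition is their insertion of $1$-solitons, and the geometric series in Proposition \ref{prop:law} is the one summed in \cite[Section 3]{FG}. Grouping the inverse Palm sum by blocks is done for $k=1$ in \cite{S}. The relation between solitons and the pruning of trees appears in \cite{LLP}. In the continuum, Schertzer \cite{Sc} describes the trimming of a tree by reflecting its contour in a strip, which is the analogue of our use of $W_k$; see also \cite{NP}. The simplification here comes from treating all sizes up to $k$ at once, by the first passage decomposition and the additivity \eqref{eq:add}.

\section{Seat number configuration}\label{sec:seat}

\subsection{Carrier with seat numbers}

We recall the carrier of \cite{MSSS}. It has seats numbered by $\N=\{1,2,\dots\}$, each in state $0$ (vacant) or $1$ (occupied). It starts empty and reads a word in the letters $0,1$ from left to right, with a single rule:
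\begin{quote}
on reading the letter $a$, switch the first seat whose state is not $a$.
\end{quote}
We call the number of this seat the \emph{level} of the letter. If there is no such seat, which happens when $a=0$ and the carrier is empty, nothing changes and the level is $\infty$. In the language of \cite{MSSS,S}, a $1$ of level $j$ is a $(j,\uparrow)$-seat, a $0$ of level $j$ is a $(j,\downarrow)$-seat, and a letter of level $\infty$ is a record. Let $W_k$ be the number of occupied seats among the first $k$. Two facts are immediate from the rule.
\begin{itemize}
\item[(C1)] A letter $a$ has level greater than $k$ if and only if $W_k=ka$ when it is read, and then $W_k$ does not change. Otherwise $W_k$ changes by $2a-1$.
\item[(C2)] The state of seat $1$ is the last letter read. So a letter other than the first has level $1$ if and only if it differs from the preceding letter.
\end{itemize}

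We view words as paths, with $1$ an up step and $0$ a down step. An \emph{excursion} is a word $\e=0v$, where $v$ is a possibly empty path from $0$ to $0$ which is never negative.\footnote{This is the notion of \cite{FG}, with the initial record included. The inequality is printed as strict in \cite[Section 5.1]{S}, but the objects used there are the words between consecutive records, which satisfy the weak one.} Equivalently, the first letter of $\e$ is its only letter of level $\infty$, and the carrier is empty after reading $\e$. Let $\cE$ be the set of excursions, and let $\cE_{\le k}$ be the set of those for which $v$ stays in $[0,k]$. By (C1), $\cE_{\le k}$ consists of the excursions with no finite level greater than $k$. For example,
\[
\cE_{\le 0}=\{0\},\qquad \cE_{\le1}=\{0(10)^m \ ; \ m\ge0\}.
\]
We write $u^{[0]}:=u$, and $u^{[1]}$ for the word $u$ with $0$ and $1$ interchanged. Since the rule is symmetric in $0$ and $1$, we have a third fact.
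\begin{itemize}
\item[(C3)] Let $u\in\cE_{\le j}$, and suppose that seats $1,\dots,j$ are all in state $a$. If the carrier now reads the letters of $u^{[a]}$ after the first, then they have the same levels as in $u$, and the carrier returns to its previous state.
\end{itemize}

For $\e\in\cE$ and $j\in\N$, let $N_j(\e)$ be the number of letters of level $j$, and put
\[
\zeta_j(\e):=\tfrac12\bigl(N_j(\e)-N_{j+1}(\e)\bigr).
\]
Each seat is filled as often as it is emptied, so $N_j/2$ counts the $(j,\uparrow)$-seats, and this is the definition of $\zeta_j$ in \cite{S}. It equals the number of $j$-solitons in $\e$ \cite{MSSS}, although we do not use this. Summation by parts gives the length of $\e$:
\begin{equation}\label{eq:length}
|\e|=1+\sum_{j\in\N}N_j(\e)=1+2\sum_{j\in\N}j\,\zeta_j(\e).
\end{equation}

\subsection{The \texorpdfstring{$k$}{k}-skip map}

For a finite or one-sided infinite word $w$, let $\Psi_k(w)$ be the subword formed by the letters of level greater than $k$. The next lemma is the content of \cite[Propositions 2.8 and 2.9]{S}.

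\begin{lemma}\label{lem:shift}
While the carrier reads $w$, its seats $k+1,k+2,\dots$ form a carrier which reads $\Psi_k(w)$. Thus a letter of level $k+j$ in $w$ has level $j$ in $\Psi_k(w)$, for any $j\in\N\cup\{\infty\}$. In particular,
\[
\Psi_j\circ\Psi_k=\Psi_{j+k},\qquad \Psi_k(\cE)\subset\cE,\qquad N_j(\Psi_k(\e))=N_{j+k}(\e)
\]
for $j,k\in\N$ and $\e\in\cE$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem:shift}]
A letter of level at most $k$ does not affect these seats. When a letter $a$ of level greater than $k$ is read, seats $1,\dots,k$ are in state $a$, so the rule switches the first of the seats $k+1,k+2,\dots$ whose state is not $a$. This proves the first assertion, and the others follow from it.
\end{proof}

\subsection{Preimages of the \texorpdfstring{$k$}{k}-skip map}

Let $\om=\om(0)\cdots\om(n-1)$ be an excursion, and put $\om(n):=0$. We call $z\in\{0,\dots,n-1\}$ a \emph{turn} if $\om(z)\ne\om(z+1)$. An excursion ends with $0$, so by (C2),
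\begin{equation}\label{eq:turns}
\#\{\text{turns of }\om\}=N_1(\om)=|\om|-|\Psi_1(\om)|.
\end{equation}

\begin{proposition}\label{prop:fibre}
Suppose that $k\in\N$ and $\om\in\cE$ with $|\om|=n$. Then the excursions $\e$ with $\Psi_k(\e)=\om$ are exactly the concatenations $B_0B_1\cdots B_{n-1}$ of \emph{blocks}
\begin{equation}\label{eq:block}
B_z=\begin{cases}
u_{z,k}^{[a]} & \text{if $z$ is not a turn},\\[3pt]
\om(z)\,u_{z,1}^{[a]}\,u_{z,2}^{[a]}\cdots u_{z,k}^{[a]} & \text{if $z$ is a turn},
\end{cases}
\qquad a=\om(z+1),
\end{equation}
where the \emph{pieces} $u_{z,j}\in\cE_{\le j}$ are arbitrary. The pieces are determined by $\e$, and the letters of level greater than $k$ are the first letters of the blocks. Moreover,
\begin{equation}\label{eq:add}
\zeta_j(\e)=\sum_{\text{pieces }u}\zeta_j(u)\quad(1\le j\le k),\qquad
\zeta_{k+j}(\e)=\zeta_j(\om)\quad(j\in\N).
\end{equation}
\end{proposition}

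Figure \ref{fig:ex} shows an example. Note that \eqref{eq:add} gives $\zeta_k(\e)=\sum_u N_k(u)/2\ge0$.

\begin{figure}[ht]
\[
\begin{array}{c|ccccccc|ccccc|ccc|ccc|c}
\e&0&1&0&1&1&0&1&1&0&0&1&1&1&0&0&0&1&0&0\\
\text{level}&\infty&1&1&1&2&1&1&3&1&2&1&2&4&1&2&3&1&1&4\\
W_2&0&1&0&1&2&1&2&2&1&0&1&2&2&1&0&0&1&0&0\\ \hline
\om&0&&&&&&&1&&&&&1&&&0&&&0
\end{array}
\]
\caption{The five blocks of an excursion for $k=2$. The turns are $z=0,2$. The pieces are $u_{0,1}=u_{0,2}=u_{3,2}=010$, $u_{1,2}=01100$ and $u_{2,1}=u_{2,2}=u_{4,2}=0$.}\label{fig:ex}
\end{figure}

\begin{proof}[Proof of Proposition \ref{prop:fibre}]
If $\Psi_k(\e)=\om$, cutting $\e$ before each letter of level greater than $k$ gives
\[
\e=\om(0)v_0\,\om(1)v_1\cdots\om(n-1)v_{n-1}.
\]
By (C1), and because the carrier ends empty, $v_z$ is a path in $[0,k]$ from $k\om(z)$ to $k\om(z+1)$. Conversely, form this word from arbitrary such paths. Reading it from the left, (C1) shows that the letters of level greater than $k$ are exactly the letters $\om(z)$, and that the first $k$ seats end empty. By Lemma \ref{lem:shift} the other seats read $\om$, so they also end empty, and only the first letter has level $\infty$. The word is therefore an excursion, with image $\om$.

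Next we describe $B_z=\om(z)v_z$. If $z$ is not a turn, then $v_z$ returns to the side of the strip from which it started, which is the first case of \eqref{eq:block}. Let $z$ be a turn. By symmetry we may assume that $v_z$ goes from $0$ to $k$. Cut it just before the steps by which it first reaches $1,2,\dots,k$. The $j$-th part is an up step followed by an arbitrary path in $[0,j]$ from $j$ to $j$. In other words, it is $u^{[1]}$ for an arbitrary $u\in\cE_{\le j}$. This is the second case of \eqref{eq:block}.

Finally we count levels. In the block of a turn, (C3) and induction on $j$ show that when $u_{z,j}^{[a]}$ begins, seats $1,\dots,j-1$ are in state $a$ and seats $j,\dots,k$ are not. Its first letter therefore has level $j$. In blocks of either kind, (C3) shows that the non-initial letters of each piece $u$ have the same levels as in $u$. So each turn contributes one extra letter of each level $1,\dots,k$, and by \eqref{eq:turns},
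\[
N_j(\e)=N_1(\om)+\sum_{u}N_j(u)\qquad(1\le j\le k).
\]
This also holds for $j=k+1$, because $N_{k+1}(\e)=N_1(\om)$ and $N_{k+1}(u)=0$. Taking differences gives the first half of \eqref{eq:add}. The second half follows from Lemma \ref{lem:shift}.
\end{proof}

\section{10-elimination}\label{sec:10}

In this section $\eta=\eta(0)\eta(1)\cdots$ has $\eta(0)=0$ and finitely many $1$s, so it is a concatenation of excursions. Let $0=s_k(0)<s_k(1)<\cdots$ be its sites of level greater than $k$. Following \cite{S}, let $\zeta_k(\eta,i)$ be the number of $1$s of level $k$ minus the number of $1$s of level $k+1$ in the interval $(s_k(i),s_k(i+1)]$.

The \emph{10-elimination} $\eta'=\Phi_1(\eta)$ is obtained by deleting all occurrences of $10$ simultaneously. If $p_i$ pairs are deleted between $\eta'(i)$ and $\eta'(i+1)$, the \emph{10-rigging} is
\[
J^{10}_1(\eta,i):=p_i-\one\{\eta'(i)\eta'(i+1)=10\}.
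\]
One then sets $\Phi_{k+1}:=\Phi_1\circ\Phi_k$ and $J^{10}_{k+1}(\eta,i):=J^{10}_1(\Phi_k(\eta),i)$.

\begin{theorem}[Theorem 3.2 in \cite{S}]\label{thm:10}
For any $k\in\N$ and $i\ge0$, we have $\Phi_k(\eta)=\Psi_k(\eta)$ and $J^{10}_k(\eta,i)=\zeta_k(\eta,i)$.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm:10}]
Lemma \ref{lem:shift} gives $\Psi_{k+1}=\Psi_1\circ\Psi_k$ and $\zeta_{k+1}(\eta,i)=\zeta_1(\Psi_k(\eta),i)$, so we may take $k=1$. Put $\om=\Psi_1(\eta)$ and apply Proposition \ref{prop:fibre} to each excursion. The block $B_i$ has a single piece $0(10)^{m_i}$, and is given by
\[
\begin{array}{c|cccc}
\om(i)\om(i+1)&00&01&11&10\\ \hline
B_i&0(10)^{m_i}&0(10)^{m_i}1&(10)^{m_i}1&(10)^{m_i+1}
\end{array}
\]
The non-initial letters of $B_i$ have level $1$. By Lemma \ref{lem:shift} and (C2), the letter following $B_i$ is a $1$ of level $2$ exactly in the case $01$. Hence $\zeta_1(\eta,i)=m_i$ in all four cases. Moving each final $1$ of a block to the front of the next block gives
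\[
\eta=\om(0)(10)^{p_0}\om(1)(10)^{p_1}\cdots,\qquad p_i=m_i+\one\{\om(i)\om(i+1)=10\}.
\]
There is no other occurrence of $10$, since $p_i\ge1$ whenever $\om(i)\om(i+1)=10$. Thus $\Phi_1(\eta)=\om$ and $J^{10}_1(\eta,i)=m_i$.
\end{proof}

\section{The \texorpdfstring{$k$}{k}-skip map and invariant measures}\label{sec:dis}

\subsection{Random excursions}

For a non-negative sequence $\a=(\a_j)_{j\in\N}$, define
\[
w_\a(\e):=\prod_{j\in\N}\a_j^{\zeta_j(\e)},\qquad Z_\a:=\sum_{\e\in\cE}w_\a(\e),
\]
with $0^0=1$. Let $\cA$ be the set of $\a\in[0,1)^\N$ with $Z_\a<\infty$. For $\a\in\cA$, let $\nu_\a:=w_\a/Z_\a$, and let $\bar\e(\a)$ be the mean of $|\e|$ under $\nu_\a$. Put $\cA^+:=\{\a\in\cA\ ;\ \bar\e(\a)<\infty\}$. As in \cite{S}, we use the operators
\[
(\theta\a)_j:=\frac{\a_{j+1}}{(1-\a_1)^{2j}},\qquad (C_k\a)_j:=\a_j\one\{j\le k\}\quad(k\ge0).
\]
An excursion lies in $\cE_{\le k}$ if and only if $\zeta_j=0$ for all $j>k$. Hence $\nu_{C_k\a}=\nu_\a(\,\cdot\mid\cE_{\le k})$. In particular, $C_k$ preserves $\cA$ and $\cA^+$, and $\bar\e(C_0\a)=1$.

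\begin{proposition}\label{prop:law}
Suppose that $\a\in\cA$, $k\in\N$, and that $\e$ has law $\nu_\a$. Then we have the following.
\begin{enumerate}
\item Given $\Psi_k(\e)$, the pieces of $\e$ are independent, and $u_{z,j}$ has law $\nu_{C_j\a}$.
\item $\theta^k\a\in\cA$, and $\Psi_k(\e)$ has law $\nu_{\theta^k\a}$. If $\a\in\cA^+$, then $\theta^k\a\in\cA^+$.
\end{enumerate}
\end{proposition}

\begin{proof}[Proof of Proposition \ref{prop:law}]
If $\Psi_k(\e)=\om$, then \eqref{eq:add} gives
\[
w_\a(\e)=\prod_{j\in\N}\a_{k+j}^{\zeta_j(\om)}\prod_{\text{pieces }u}w_\a(u).
\]
The pieces range freely over the sets $\cE_{\le j}$, so (1) follows.

For (2) it suffices to take $k=1$, since $\Psi_k$ is the $k$-th iterate of $\Psi_1$. There are then $|\om|$ pieces, and each ranges over the words $0(10)^m$, which have weights $\a_1^m$. By \eqref{eq:length},
\[
\sum_{\e\,:\,\Psi_1(\e)=\om}w_\a(\e)=(1-\a_1)^{-|\om|}\prod_{j\in\N}\a_{j+1}^{\zeta_j(\om)}=\frac{w_{\theta\a}(\om)}{1-\a_1}.
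\]
Summing over $\om$ gives $Z_{\theta\a}=(1-\a_1)Z_\a<\infty$. This forces $(\theta\a)_j<1$, because $0(1^j0^j)^m$ has weight $(\theta\a)_j^m$ for every $m$. So $\theta\a\in\cA$, and $\Psi_1(\e)$ has law $\nu_{\theta\a}$. The last claim holds because $|\Psi_1(\e)|\le|\e|$.
\end{proof}

\subsection{Distribution of the \texorpdfstring{$k$}{k}-skipped configuration}

A site $x$ is a \emph{record} of $\eta\in\{0,1\}^\Z$ if $\sum_{y=z}^x(2\eta(y)-1)<0$ for all $z\le x$. We consider configurations whose records are unbounded in both directions. These are the two-sided concatenations of excursions, and the records are the first sites of the excursions. The carrier is empty at each record, so levels are computed in each excursion separately. Let $\cdots<t_{-1}<t_0\le0<t_1<\cdots$ be the sites of level greater than $k$, and define
\[
\Psi_k(\eta)(x):=\eta(t_x),\qquad x\in\Z.
\]
This is the whole-line map of \cite[Section 4.3]{S}, where $t_x$ is written $s_k(\eta,x+\xi_k(\eta,0))$.

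Let $\a\in\cA^+$, and let $(\e_i)_{i\in\Z}$ be independent with law $\nu_\a$. Let $\eta$ be their concatenation, with $\e_0$ starting at the origin, and call its law $\hat\mu_\a$. With $(\tau_y\eta)(x):=\eta(x+y)$, the invariant measure $\mu_\a$ of \cite{FG} is defined by
\begin{equation}\label{eq:palm}
\int f\,d\mu_\a:=\frac1{\bar\e(\a)}\,\E\Bigl[\,\sum_{y=0}^{|\e_0|-1}f(\tau_y\eta)\Bigr].
\end{equation}
Let $R$ be the event that the origin is a record. Only the term $y=0$ contributes to $R$, so $\mu_\a(\,\cdot\mid R)=\hat\mu_\a$.

\begin{theorem}\label{thm:main}
Suppose that $\a\in\cA^+$ and $k\in\N$, and put
\[
A_k:=\bar\e(C_k\a),\qquad D_k:=\sum_{j=0}^{k-1}\bar\e(C_j\a).
\]
Then, for any bounded measurable function $f$ on $\{0,1\}^\Z$, we have
\begin{equation}\label{eq:main1}
\int f(\Psi_k(\eta))\,\mu_\a(d\eta\mid R)=\int f(\eta)\,\mu_{\theta^k\a}(d\eta\mid R)
\end{equation}
and
\begin{equation}\label{eq:main2}
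\int f(\Psi_k(\eta))\,\mu_\a(d\eta)=\frac{\bar\e(\theta^k\a)}{\bar\e(\a)}\int\bigl(A_k+D_k\one\{\eta(0)\ne\eta(1)\}\bigr)f(\eta)\,\mu_{\theta^k\a}(d\eta).
\end{equation}
In addition,
\begin{equation}\label{eq:main3}
\bar\e(\a)=A_k\,\bar\e(\theta^k\a)+D_k\bigl(\bar\e(\theta^k\a)-\bar\e(\theta^{k+1}\a)\bigr).
\end{equation}
\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\eta$ be built from $(\e_i)_{i\in\Z}$ as above. Then $\om:=\Psi_k(\eta)$ is the concatenation of the excursions $\om_i:=\Psi_k(\e_i)$, with $\om_0$ starting at the origin. By Proposition \ref{prop:law}(2), it has law $\hat\mu_{\theta^k\a}$. This is \eqref{eq:main1}.

Let $B_z$, $0\le z<|\om_0|$, be the blocks of $\e_0$. Since the $\e_i$ are independent, conditioning on $\om$ gives $\e_0$ the same law as conditioning on $\om_0$. By \eqref{eq:block} and Proposition \ref{prop:law}(1), the conditional mean of $|B_z|$ is $\bar\e(C_k\a)$ if $z$ is not a turn, and $1+\sum_{j=1}^k\bar\e(C_j\a)$ if it is. That is,
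\begin{equation}\label{eq:mean}
\E\bigl[\,|B_z|\bigm|\om\bigr]=A_k+D_k\one\{\om(z)\ne\om(z+1)\}.
\end{equation}
If the site $y$ lies in $B_z$, then the last site of level greater than $k$ at or before $y$ is the first site of $B_z$. Hence $\Psi_k(\tau_y\eta)=\tau_z\om$. By \eqref{eq:palm} and \eqref{eq:mean},
\begin{align*}
\bar\e(\a)\int f\circ\Psi_k\,d\mu_\a
&=\E\Bigl[\,\sum_{z=0}^{|\om_0|-1}|B_z|\,f(\tau_z\om)\Bigr]\\
&=\E\Bigl[\,\sum_{z=0}^{|\om_0|-1}\bigl(A_k+D_k\one\{\om(z)\ne\om(z+1)\}\bigr)f(\tau_z\om)\Bigr].
\end{align*}
The conditioning is legitimate because the first sum is bounded by $\|f\|_\infty|\e_0|$. Applying \eqref{eq:palm} with $\theta^k\a$ to the last line gives \eqref{eq:main2}. For $f\equiv1$, the last sum equals $A_k|\om_0|+D_k(|\om_0|-|\Psi_1(\om_0)|)$ by \eqref{eq:turns}. Proposition \ref{prop:law}(2) then gives \eqref{eq:main3}.
\end{proof}

\begin{remark}
Theorem \ref{thm:main} contains \cite[Theorem 5.10]{S}. The first assertion there is \eqref{eq:main1}. For the second, (C2) shows that $\one\{\eta(0)\ne\eta(1)\}$ is the indicator that site $1$ has level $1$, which is written $\eta^\uparrow_1(1)+\eta^\downarrow_1(1)$ in \cite{S}. Solving \eqref{eq:main3} for $D_k$ turns \eqref{eq:main2} into the formula stated there:
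\begin{align*}
\int f\circ\Psi_k\,d\mu_\a
&=\frac{\bar\e(\theta^k\a)\,\bar\e(C_k\a)}{\bar\e(\a)}\int f\,d\mu_{\theta^k\a}\\
&\quad+\frac{\bar\e(\theta^k\a)\bigl(\bar\e(\a)-\bar\e(\theta^k\a)\,\bar\e(C_k\a)\bigr)}{\bar\e(\a)\bigl(\bar\e(\theta^k\a)-\bar\e(\theta^{k+1}\a)\bigr)}\int\bigl(\eta^\uparrow_1(1)+\eta^\downarrow_1(1)\bigr)f\,d\mu_{\theta^k\a}.
\end{align*}
By \eqref{eq:turns}, the denominator vanishes exactly when $\a_j=0$ for all $j>k$. In that case the last integral is zero and the second term must be read as zero, whereas \eqref{eq:main2} needs no convention.
\end{remark}

\begin{remark}
The sum $D_k$ also appears in \cite[Appendix B]{S}, where $D_k/\bar\e(\theta^k\a)$ is identified with the effective velocity of $k$-solitons. By \eqref{eq:mean}, $D_k$ is the mean extra length of a block which crosses the strip $[0,k]$.
\end{remark}

\end{document}
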